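\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Acylindrical surfaces and rational tangles]{The genus of acylindrical surfaces in links made of rational tangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a closed acylindrical surface in the complement of a link decomposed into $n$ rational tangles has genus at most $\frac{3n-2}{4}$, improving the bound $2n-4$ of Eudave-Mu\~noz and Neumann-Coto. We also halve their bound for knots made of alternating tangles, and bound the genus for any knot by the number of non-alternating edges in a diagram. Finally, we construct links made of $n$ rational tangles whose complements contain acylindrical surfaces of genus $\frac n2-O(\sqrt n)$.
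\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a closed incompressible surface in the exterior $X$ of a knot or link. One says that $F$ is {\it acylindrical} if every incompressible annulus properly embedded in $X$ cut along $F$ is boundary parallel. The embedded totally geodesic surfaces in hyperbolic link complements are the basic examples. All our acylindrical surfaces are connected and have genus $g\geq2$.

Hass \cite{H} showed that in a hyperbolic manifold $g$ is bounded linearly by the volume. Eudave-Mu\~noz and Neumann-Coto \cite{EN} looked for bounds that can be read from a projection. They proved that $g\leq 2n-4$ if the link is decomposed into $n$ rational tangles, and that the same holds for a prime knot decomposed into alternating tangles, $n$ of which are rational. As far as we know, these bounds have not been improved.

Volume gives information in some special cases. Agol, Storm and Thurston \cite{AST} proved that $Vol(X)\geq v_8(2g-2)$, where $v_8$ and $v_3$ denote the volumes of the regular ideal octahedron and tetrahedron. For a hyperbolic link with $c$ crossings $Vol(X)\leq v_8c$ (see \cite{A}), so $g\leq\frac c2+1$. If the diagram has $t$ twists, the estimate $Vol(X)\leq10v_3(t-1)$ of Agol and D.~Thurston \cite{L1}, whose coefficient is sharp, gives $g\leq1+1.39(t-1)$. The number of rational tangles does not bound the volume, as 2-bridge links show.

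We prove here that $g\leq\frac{3n-2}{4}$ for every link decomposed into $n$ rational tangles (Theorem \ref{main}). A twist is a rational tangle, so this also improves the bound in terms of $t$. For prime knots made of alternating tangles we get $g\leq n-1$. For an arbitrary knot we show that $g\leq m-5$, where $m$ is the number of non-alternating edges in a diagram. This bound needs no decomposition into tangles, and it implies that $g$ is bounded linearly by the dealternating number.

In the other direction, we construct links with $g\geq\frac n2-O(\sqrt n)$ (Theorem \ref{examples}). So the best coefficient of $n$ lies between $\frac12$ and $\frac34$. We have not been able to determine it.

The position of the surface is the one used by Menasco \cite{M} and adapted to rational tangles in \cite{EN}, and the role played by innermost curves goes back to \cite{M}. Instead of counting edges as in \cite{EN}, we label each point of the surface by the next sheet that it sees, and estimate the genus by the straightening argument of Gromov and Thurston \cite{T}. To make the labels behave well we pull the surface back from a tree, as in \cite{D}. The examples are obtained, in the spirit of Adams and Reid \cite{AR}, by putting links inside handlebodies. Their surfaces are modelled on those of Lawson \cite{La}, and their complements are made of tetrahedra like those in \cite{FMP}.

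\section{Upper bounds for the genus}

In this section $F$ is an acylindrical surface of genus $g$ in the exterior $X$ of a link $L$. Note that $L$ is nonsplit, for a splitting sphere disjoint from $F$ could be tubed to a boundary parallel annulus to produce an essential one. Let $T$ be the tree dual to the preimage of $F$ in the universal cover $\widetilde X$. Each component of $\partial\widetilde X$ determines a vertex of $T$. The Annulus Theorem \cite{J} gives:

\medskip
\noindent $(*)$ {\it No nontrivial element of $\pi_1X$ fixes two edges of $T$, and no nontrivial peripheral element fixes an edge.}
\medskip

A decomposition of $L$ into tangles is given by a sphere $\Sigma$ and disjoint balls $B_i$, each meeting $\Sigma$ in a disc and $L$ in a 2-string tangle, such that the rest of $L$ lies in $\Sigma$. The four endpoints of the tangle lie on the {\it equator} $\partial B_i\cap\Sigma$. The sphere cuts the exterior of the $B_i$'s into an upper ball $P^+$ and a lower ball $P^-$. Each of our tangles will be either rational or {\it avoided}, meaning that $F$ can be isotoped off its ball. Rational tangles without crossings can be flattened into $\Sigma$, so we assume there are none. As $L$ is nonsplit, the {\it faces}, that is, the components of $\Sigma-L-\cup B_i$, are discs.

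For a rational tangle let $D_i$ be the disc that separates the strings, placed so that its boundary meets the equator minimally. Parallel copies of $\partial D_i$ cut each hemisphere of $\partial B_i$ into a row of rectangles, or {\it bands}, with a bigon, or {\it cap}, at each end. The caps of the upper hemisphere contain two opposite endpoints of the tangle, which we call {\it under} endpoints. The caps of the lower hemisphere contain the other two, which we call {\it over} endpoints. For a single crossing these words have their usual meaning.

\begin{lemma}\label{normal}
There are a closed connected surface $S\subset X$ and an equivariant map $\varphi:\widetilde X\to T$ with the following properties.
\begin{enumerate}
\item $S$ misses the avoided balls, meets each of the other balls in parallel copies of $D_i$ (possibly none), meets the faces in arcs, and meets $P^\pm$ in discs.
\item $\varphi$ sends each component of the preimage of $S$ to the midpoint of an edge, and it sends the parallel discs in a lift of $D_i\times I$ to different edges.
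\item If $H\cong\pi_1F$ is the stabilizer of an edge $e$, and $S_e$ is the part of the preimage of $S$ sent to $e$, then $S_e/H\cong S$ is nonzero in $H_2(\widetilde X/H)\cong\mathbb Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Send each component of $\partial\widetilde X$ to its vertex. If $B_i$ is avoided, this extends to a constant map on each lift of $B_i\cap X$. If the tangle is rational, $B_i\cap X$ consists of collars of the two strings joined by a handle $D_i\times I$. Make $\varphi$ constant on the lifts of the collars, and map each lift of the handle, through its projection to $I$, onto the geodesic joining the two corresponding vertices. As $T$ is contractible, we can extend $\varphi$ equivariantly over the faces and then over $P^\pm\cap X$, so that the midpoints of the edges pull back to arcs in the faces and to discs in the balls.

The preimage of the midpoints projects to a closed surface $S'\subset X$. Now $\varphi$ is equivariantly homotopic, rel boundary, to the usual map $\widetilde X\to T$, for which this surface is $F$. The homotopy shows that $\varphi^{-1}(\text{midpoint of }e)/H\cong S'$ is homologous to $F$ in $\widetilde X/H$. So some component $S$ of $S'$ satisfies (3).
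\end{proof}

The surface $S$ may not be isotopic to $F$, but it is the only one we will look at. Say that a ball $B_i$ is {\it pierced} if $S$ meets it. The equator of a pierced ball is cut by $S$ into intervals, and those that contain no endpoint will be called {\it gaps}.

Remove from $\Sigma$ the discs that lie in pierced balls, and cut what is left along $S$. We call the pieces {\it cells}. They are discs, because $S$ is connected. The boundary of a cell $\Phi$ consists of $s$ {\it arcs} of $S$ alternating with $s$ intervals. Let $\gamma$, $o$ and $u$ be the numbers of gaps, over endpoints and under endpoints in $\partial\Phi$, so $s=\gamma+o+u$ and $o+u$ is even. If there are $n'$ pierced balls, Euler's formula gives
\begin{equation}\label{euler}
\sum_\Phi(s-2)=2(n'-2).
\end{equation}

The curves of $S\cap\partial P^+$ cut $\partial P^+$ into {\it regions}, which are the vertices of a tree whose edges are the curves. For a region $R$ bounded by $d$ curves, let $\Gamma_R$ be the plane graph with a vertex for each of these curves and an edge for each band in $R$. Its faces are the cells lying in $R$, with their caps attached, so it is connected. A cell is a face with $r^+=\gamma+o$ edges. Similarly, in $\partial P^-$ it is a face with $r^-=\gamma+u$ edges. We say that a cell is {\it terminal} if $r^+=0$ or $r^-=0$. We will see in a moment that $\Gamma_R$ has no loops. So $r^\pm\neq1$, and the cells with $r^+=0$ correspond to the leaves of the tree of regions of $\partial P^+$. If this tree has $\ell^+$ leaves, then Euler's formula for each $\Gamma_R$ gives
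\begin{equation}\label{leaves}
\sum_\Phi(r^+-2)_+=2\sum_{R\subset\partial P^+}(d-2)_+=2(\ell^+-2),
\end{equation}
where $a_+=\max(a,0)$. The same holds for $\partial P^-$.

Now fix an edge $e$ of $T$ with stabilizer $H$, and a side of $S$. From each point $q$ of $S$ on an equator there starts an interval on that side. Pushing it into an adjacent band, we get a path in $X$ from $q$ to another point of $S$. For a lift of $q$ to $S_e$, define its {\it label} as the edge of $T$ to which $\varphi$ sends the other end of the lifted path.

If the path runs between two discs of $S\cap B_i$, the label is the edge of the next disc. Otherwise the path separates the two endpoints of a string, and the label is $\mu^{\pm1}e$, where $\mu$ is a meridian of that string. By Lemma \ref{normal} and $(*)$ the label is never $e$. This shows that the graphs $\Gamma_R$ have no loops, and by $(*)$ that $H$ acts freely on the labels.

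Regard $H$ as a Fuchsian group, and choose an $H$-equivariant map from the set of labels to $\mathbb H^2$. A cyclic word $w$ in the labels determines a geodesic polygon. Let $A(w)$ be its signed area divided by $\pi$. Words with at most two letters have $A=0$. Deleting a letter changes $A$ by at most 1, and it is {\it free}, that is, it does not change $A$, if the letter equals one of its neighbors or if its two neighbors are equal.

Each disc of $S$ in $P^\pm$ or in a $B_i$ has a cyclic word of labels along its boundary. The corresponding polygons fit together to give a map $S\to\mathbb H^2/H$, which has nonzero degree by Lemma \ref{normal}. As the target has area $4\pi(g-1)$, we get for each side of $S$
\begin{equation}\label{area}
4(g-1)\leq\sum_{\text{discs}}|A(w)|.
\end{equation}

An arc of $S$ that borders a band has the same label at both ends, namely the edge of $T$ given by the opposite side of the band. We merge these two letters. A disc in $B_i$ borders at most two caps on a given side, so it contributes nothing to (\ref{area}). The word of a curve $C$, on the side facing a region $R$, has one letter for each edge of $\Gamma_R$ at $C$ and two letters for each cap. Let $w_C$ be the word obtained by deleting the cap letters, and put
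$$K(R)=\sum_{C\subset\partial R}|A(w_C)|.$$
For a cell $\Phi$, let $\kappa(\Phi)$ be the least number of non-free deletions needed to remove the letters of its caps, in $\partial P^+$ and $\partial P^-$ together. So $\kappa\leq2(o+u)$. Adding (\ref{area}) for the two sides of $S$ we obtain
\begin{equation}\label{basic}
8(g-1)\leq\sum_\Phi\kappa(\Phi)+\sum_RK(R).
\end{equation}

Call a cell {\it thin} if it has two arcs. Then it either has two gaps or is terminal. {\it Thin cells have $\kappa=0$.} Indeed, suppose that $u=2$. In $\partial P^-$ the cell is a bigon, so each of its arcs has equal labels at its two ends. Its word in $\partial P^+$ then reduces freely to a word with two letters. The case $o=2$ is symmetric.

Let $\deg C$ be the number of {\it distinct} neighbors of $C$ in $\Gamma_R$. Then
\begin{equation}\label{degree}
K(R)\leq\sum_{C\subset\partial R}(\deg C-2)_+\leq4(d-3)_+.
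\end{equation}
To see this, suppose that a neighbor occurs twice in $w_C$, and split the word at these two letters into two shorter cyclic words. Their areas add up to $A(w_C)$, and by planarity they share no other neighbor. So $|A(w_C)|\leq(\deg C-2)_+$ by induction. The second inequality holds for any simple planar graph with $d$ vertices, as one sees by completing it to a triangulation.

An edge of a knot diagram is {\it non-alternating} if it passes over at both ends or under at both ends.

\begin{proposition}\label{nonalt}
If a knot has a diagram with $m$ non-alternating edges, then every closed acylindrical surface in its complement has genus at most $m-5$.
\end{proposition}

\begin{proof}
Take the crossings as tangles. A cell with $r^+=0$ has only under endpoints, while each crossing inside it has two ends of each kind. So the cell contains an edge that passes under at both ends. There are $\frac m2$ such edges, so $\ell^+\leq\frac m2$, and likewise $\ell^-\leq\frac m2$.

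One side of $S$ does not contain the knot, and on that side there are no caps. By (\ref{area}), (\ref{degree}) and (\ref{leaves}),
$$g-1\leq\sum_R(d-3)_+\leq(\ell^+-3)_++(\ell^--3)_+\leq(m-6)_+.$$
As $g\geq2$, the result follows.
\end{proof}

Changing a crossing affects at most four edges. So we get the following extension of the fact that almost alternating knots contain no closed acylindrical surfaces \cite{ABB}.

\begin{corollary}
If a knot has a diagram that becomes alternating after $k$ crossing changes, then every closed acylindrical surface in its complement has genus at most $4k-5$.
\end{corollary}

\begin{proposition}\label{avoid}
If $L$ is decomposed into $n$ rational tangles and any number of tangles avoided by $F$, then $g\leq n-1$.
\end{proposition}

\begin{proof}
Let $f(0)=f(2)=0$, and $f(r)=\lceil r/2\rceil$ for $r\geq3$. We first show, by induction on the number of edges, that $K(R)$ is at most the sum of $f(r)$ over the faces of $\Gamma_R$. This is clear if there is at most one edge. If some face is a bigon, deleting one of its edges changes neither quantity. If some vertex has a single edge, deleting it changes $K$ by at most 1 and lowers the sum by at least 1. Otherwise $K\leq2(\text{edges})-2(\text{vertices})=2(\text{faces})-4$, and every face has $f\geq2$.

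Next, each cell satisfies $\kappa+f(r^+)+f(r^-)\leq4(s-2)$. If it is not terminal, this follows from $\kappa\leq2(o+u)$ and $f(r)\leq2(r-2)$. If it is thin, both sides vanish. If it is terminal and $s\geq4$, then its cap letters form a whole word, so $\kappa\leq2s-2$, and $2s-2+\frac s2\leq4(s-2)$. Now (\ref{basic}) and (\ref{euler}) give $8(g-1)\leq8(n-2)$.
\end{proof}

\begin{corollary}
If a prime knot is decomposed into alternating tangles, and $n$ of these are rational, then every closed acylindrical surface in its complement has genus at most $n-1$.
\end{corollary}

\begin{proof}
By \cite[Claim 2]{EN}, for each alternating tangle in a prime knot, $F$ can be isotoped to miss its ball or to meet it in parallel discs separating the strings. In the second case the tangle is rational. Otherwise one string would be knotted in a ball disjoint from $F$. As the knot is prime, that ball would carry all of $\pi_1X$, which would then fix a vertex of $T$. So Proposition \ref{avoid} applies.
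\end{proof}

When all the tangles are counted, the estimates can be improved further.

\begin{theorem}\label{main}
If a link is decomposed into $n$ rational tangles, then every closed acylindrical surface in its complement has genus at most $\frac{3n-2}{4}$.
\end{theorem}

The point is that a curve with at most two neighbors is cheap in (\ref{degree}), and that the other curves can be paid for by the cells they enclose.

Suppose that the tree of regions of $\partial P^+$ is not a path. Start at a leaf and add consecutive regions with $d=2$ for as long as possible. The union is a disc, which we call a {\it nest}. Its boundary is a vertex $C$ of a graph $\Gamma_R$ with $d\geq3$, and we call the nest {\it rich} if $\deg C\geq3$ in that graph. If the tree is a path there are no nests. We make the same definitions in $\partial P^-$. A cell in a nest of $\partial P^+$ has $r^+\leq2$, and a cell lies in at most two nests, one in each of $\partial P^\pm$.

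Let $\nu$ be the total number of rich nests. For a cell $\Phi$ let $b$ be the number of unpierced balls that it meets, and put
$$\rho(\Phi)=(r^+-2)_++(r^--2)_+,\qquad\sigma(\Phi)=3(s-2)+6b-\kappa-\rho.$$
We need three claims.

\begin{claim}\label{c1}
$\sum_RK(R)\leq\sum_\Phi\rho(\Phi)+2\nu$.
\end{claim}

\begin{claim}\label{c2}
Every cell has $\sigma\geq0$. If a cell lies in $j\geq1$ nests, then $\sigma\geq3$ when $s=3$, and $\sigma\geq2j$ when $s\geq4$.
\end{claim}

\begin{claim}\label{c3}
Every rich nest contains a cell that is not thin. A cell with three arcs cannot be the only such cell in each of two rich nests.
\end{claim}

\begin{proof}[Proof of theorem]
Take a rich nest. If it has only one cell that is not thin, charge 2 to that cell. Otherwise charge 1 to each of two such cells. By Claims \ref{c2} and \ref{c3}, no cell is charged more than $\sigma$, so $2\nu\leq\sum\sigma$. Then (\ref{basic}), Claim \ref{c1} and (\ref{euler}) give
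$$8(g-1)\leq\sum_\Phi(\kappa+\rho+\sigma)=6(n'-2)+6(n-n')=6(n-2).\qedhere$$
\end{proof}

\begin{proof}[Proof of claim \ref{c1}]
We treat $\partial P^+$, which has, say, $\nu^+$ rich nests. Regions with $d\leq2$ have $K=0$, so we may assume that some region has $d\geq3$. Let $R$ be such a region, and suppose that $p$ of its curves bound nests that are not rich. If $p=d$ then $K(R)=0$ and all the other regions lie in nests, so there is nothing to prove. Otherwise we have
$$K(R)\leq4(d-2)-2p.$$
Indeed, these $p$ vertices contribute nothing to the sum in (\ref{degree}), and they raise the degrees of the others by at most $2p$ in total. So $K(R)\leq4(d-p-2)+2p$ if $d-p\geq2$. If $d-p=1$, then $K(R)\leq d-3$, which is also enough.

Adding over the regions we get at most $4(\ell^+-2)-2(\ell^+-\nu^+)\leq2(\ell^+-2)+2\nu^+$. Now use (\ref{leaves}).
\end{proof}

\begin{proof}[Proof of claim \ref{c2}]
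Thin cells have $\sigma=6b$, so assume $s\geq3$. Write $\kappa=2(o+u)-\delta$, where $\delta\geq0$ counts the free deletions, and let $\lambda$ be 1 if the cell is terminal and 0 otherwise. Then $\rho=2\gamma+o+u-4+2\lambda$, so
$$\sigma=\gamma-2+6b+\delta-2\lambda.$$
Note that $j=2$ forces $r^+=r^-=2$. In particular a terminal cell has $j\leq1$, and it has $s\geq4$. If $b\geq1$ then $\sigma\geq4-2\lambda$ and we are done.

So let $b=0$. Then $L\cap\Phi$ consists of disjoint strings. Call a string {\it short} if its endpoints lie in the two intervals adjacent to a single arc $y$ of $\Phi$. Let $\mu$ be the meridian that leaves $y$, passes above the string and returns below it. The label at an end of $y$ is $\mu e$ if the adjacent endpoint is over and $\mu^{-1}e$ if it is under. The two letters of each of the caps at these endpoints are $\mu e$ and $\mu^{-1}e$.

If a short string has one endpoint of each kind, then in $\partial P^+$ we read $\mu e,\mu^{-1}e,\mu e$, where the first letter comes from a band and the others from the cap. So both cap letters can be deleted freely. The same happens in $\partial P^-$, and the string contributes 4 to $\delta$. If both endpoints are under, the four cap letters are $\mu e,\mu^{-1}e,\mu^{-1}e,\mu e$, and the string contributes at least 3. The same holds if both are over.

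An outermost piece of $\Phi$ cut along the strings either contains a gap or is cut off by a short string. There are four cases.

\smallskip
{\sl Case 1: $\gamma=0$.} There are at least two strings, so at least two short ones. Then $\delta\geq6$ and $\sigma\geq4-2\lambda$.

{\sl Case 2: $\gamma=1$.} There is a short string, so $\sigma\geq2$. If $s=3$ or $j=2$, then $o=u=1$, so $s=3$, $\delta=4$ and $\sigma=3$.

{\sl Case 3: $\gamma=2$.} Here $\sigma=\delta\geq0$. Suppose that the cell lies in a nest, say of $\partial P^+$. Then $o=0$ and $u\geq2$, so $s\geq4$ and $j=1$. The cell is a bigon of $\Gamma_R$, so at each of its two corners the cap letters lie between two equal letters. If both corners have caps, the last deletion at each one is free. If only one has, there is a short string. In both cases $\sigma\geq2$.

{\sl Case 4: $\gamma\geq3$.} Then $\sigma\geq1$ and $j=0$.
\end{proof}

\begin{proof}[Proof of claim \ref{c3}]
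In a region with $d=2$, a thin cell has one arc on each boundary curve. So if all the cells of a nest are thin, each of its curves contains exactly two arcs. The outer curve then runs along at most two bands, and the nest is not rich.

Now let $\Phi$ have three arcs, and suppose that it is the only cell that is not thin in two rich nests $N^\pm\subset\partial P^\pm$. Then $\gamma=o=u=1$. Let $y_0$ be the arc joining the intervals of the two endpoints, and let $y_1$ and $y_2$ be the arcs that join the gap to the intervals of the over and the under endpoint, respectively.

In $N^+$ the cell lies in an annular region, with $y_0$ and $y_2$ on one boundary curve and $y_1$ on the other. The inner curve has two arcs, so the outer curve of this annulus has three arcs or one, and so have all the curves of $N^+$ that surround it. As $N^+$ is rich, they have three. So $y_0$ and $y_2$ lie on the outer curve of the annulus. Let $h^+$ be the number of curves from this one to $\partial N^+$, both included. The three arcs of $\partial N^+$ separate edges going to three distinct neighbors, so the cells just outside them have $r^+\geq3$ and are not thin. In the same way, in $N^-$ the arcs $y_0$ and $y_1$ lie on the outer curve of the annulus containing $\Phi$, the arc $y_2$ lies on the inner one, and we have a number $h^-$.

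Leave $\Phi$ through $y_i$ and keep walking through thin cells, from one arc to the other, until reaching a cell that is not thin. Let $k_i$ be the number of arcs crossed. Looking at $N^+$ we see that $k_0=h^+=k_2$, and looking at $N^-$ that $k_0=h^-$. But in $N^-$ the walk through $y_2$ goes inwards to the terminal cell, comes back along the other arcs of the inner curves, and crosses the annulus containing $\Phi$ through a thin cell. After that it still crosses $h^-$ curves. So $k_2\geq h^-+2$, a contradiction.
\end{proof}

\begin{corollary}
If a link has a diagram with $t$ twists, then every closed acylindrical surface in its complement has genus at most $\frac{3t-2}{4}$.
\end{corollary}

\section{Acylindrical surfaces of large genus}

Fix $h\geq3$, and let $\Sigma$ be the boundary of the cube $[-1,1]^3\subset S^3$. Cut the cube by $2h$ planes $y=\text{const}$ into balls $U_0,\dots,U_{2h}$. Take $2h$ circles $x=\text{const}$ in $\Sigma$, and cut the outside of the cube along disjoint discs bounded by them into balls $V_0,\dots,V_{2h}$. If $0<i,j<2h$, then $U_i\cap V_j$ consists of two squares, one in each of the faces $z=\pm1$, and these squares form two grids. Otherwise $U_i\cap V_j$ is a single disc. The components of $U_i\cap V_j$ with $i\equiv j \pmod 2$ will be called {\it windows}.

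Let $M_0$ be the union of the balls with even index, and $M_1$ the union of those with odd index. Then $M_0$ consists of $2h+2$ balls glued along $2h^2+2$ windows, and $M_1$ of $2h$ balls glued along $2h^2$ windows. So they are handlebodies, and their common boundary $F_h$ has genus
$$g=2h^2-2h+1.$$
Note that each ball has at least four windows.

On the boundary of each ball choose a circle, its {\it rim}, passing once through each of its windows. For $0<i<2h$, the rim of $U_i$ is the core of the annulus $U_i\cap\Sigma$. For $i=0$ or $2h$, take an arc that crosses the discs $U_i\cap V_0,\dots,U_i\cap V_{2h}$ in order, and close it up by an arc in the flat disc that separates $U_i$ from the next ball, parallel to the boundary of that disc. Do the same for the $V_j$'s, in such a way that two rims cross once in each component of $U_i\cap V_j$.

We now define a link $L_h$. Outside the windows it consists of two parallel copies of the rim of each $U_i$, pushed slightly into $U_i$, and one copy of the rim of each $V_j$, pushed slightly into $V_j$. Look at a window from $U_i$, with the rim of $U_i$ running from west to east. Two strands arrive from the west, two from the east, one from the north and one from the south. Join them by three disjoint arcs in the window:
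\begin{enumerate}
\item $\alpha$ joins the northern of the two west strands to the north strand;
\item $\alpha'$ joins the southern of the two east strands to the south strand;
\item $\beta$ joins the remaining west strand to the remaining east strand.
\end{enumerate}
This rule is unchanged by a half turn, so $L_h$ is well defined. It is disjoint from $F_h$.

\begin{lemma}\label{count}
$L_h$ has a diagram with $4g+O(h)$ crossings and at most $2g+O(h)$ twists.
\end{lemma}

\begin{proof}
Project onto $\Sigma$. The two grids contain $4h(h-1)=2g-2$ squares that are not windows, and each of them has two crossings. There are only $O(h)$ other crossings. They come from the $O(h)$ discs $U_i\cap V_j$ outside the grids, and from the four arcs used to close up rims, each of which runs once past $O(h)$ strands.

Take a square that is not a window and is not on the border of a grid. Its northeast corner is shared with two windows and with a second square. The arc $\alpha$ of the window to the east and the arc $\alpha'$ of the window to the north both join the northern crossing of the first square to the southern crossing of the second, and they bound a bigon around the corner. So all but $O(h)$ of the crossings are paired by bigons.
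\end{proof}

\begin{theorem}\label{examples}
The surface $F_h$ is acylindrical in the exterior of $L_h$.
\end{theorem}

\begin{proof}
We construct an ideal triangulation of $M_k-L_h$, for $k=0,1$. Write each ball as $D^2\times I$, so that its rim is the core of $\partial D^2\times I$ and its windows lie in this annulus. Cut it into sectors, one for each window, by rectangles that start at the {\it axis} $\{0\}\times I$.

The two sectors at a window form a ball $Q$. Its boundary consists of an annulus in $F_h$ and four faces. The west and east faces meet $L_h$ twice each and share the axis $a_U$ of $U_i$. The north and south faces meet $L_h$ once each and share the axis $a_V$ of $V_j$. The window extends to a disc $\Delta\subset Q$ that contains the three arcs of $L_h\cap Q$, which we still call $\alpha$, $\alpha'$ and $\beta$, and that meets each face in an arc through its punctures.

We regard the components of the intersection of a piece with $F_h$ as ideal vertices. The north and south faces are then once-punctured monogons. In the west face, take neighborhoods of the two segments of $\Delta$ that join the punctures to $F_h$. Their frontiers are two new edges, which divide the face into two once-punctured monogons and a triangle. Divide the east face in the same way. These subdivisions agree on adjacent pieces.

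The arc $\alpha$ cuts off a corner of $\Delta$. A regular neighborhood of this corner and of the north face is a product between the north face and a monogon of the west face, having $\alpha$ as a fibre. Its frontier in $Q$ is a rectangle that joins $a_V$ to the edge of that monogon. In the same way $\alpha'$ gives a product between the south face and a monogon of the east face. Collapse all these products along their fibres. A monogon that meets $\alpha$ or $\alpha'$ in a west or east face meets the arc $\beta$ of the piece on its other side. So the products fit together only in pairs, and the rectangles at each axis $a_V$ form the product of a star with an interval. Therefore the collapse does not change the manifold.

After the collapse, $Q$ is a ball containing just the unknotted arc $\beta$. The annulus $Q\cap F_h$ has been cut into two discs, giving vertices $v_1$ and $v_2$. The edges $a_U$ and $a_V$ both join $v_1$ to $v_2$, and they divide $\partial Q$ into two halves. Each half consists of a triangle and of a monogon containing an endpoint of $\beta$. The edge of one monogon is a loop at $v_1$, and the edge of the other is a loop at $v_2$.

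Consider the path in $\partial Q$ that goes from one endpoint of $\beta$ to $v_1$ inside its monogon, then along $a_V$, and then from $v_2$ to the other endpoint inside its monogon. As $\beta$ is unknotted, it bounds a disc together with this path. Cutting along this disc we get a pyramid with apex on $L_h$. The sides of its base are the two loops alternating with two copies of $a_V$, and $a_U$ is a diagonal of the base. Splitting the pyramid along this diagonal gives two ideal tetrahedra, each with one vertex on $L_h$ and three on $F_h$.

The link of the apex in $Q$ is an annulus made of two triangles, with one vertex on each boundary circle and three corners at each vertex. So every edge that ends on $L_h$ has valence 6. Every other edge has been identified with an axis. An axis appears at least twice for each window of its ball, so it has valence at least 8.

Give each edge of valence $v$ the dihedral angle $2\pi/v$. The angles are positive and add up to $2\pi$ around each edge. At a vertex of a tetrahedron they add up to $\pi$ if the vertex is on $L_h$, and to at most $\frac\pi3+\frac\pi4+\frac\pi4<\pi$ if it is on $F_h$. By \cite[Theorem 2.2]{L2}, a compact orientable 3-manifold with such an ideal triangulation is irreducible, and all its properly embedded discs, incompressible annuli and incompressible tori are boundary parallel. This applies to both sides of $F_h$, so $F_h$ is incompressible and acylindrical.
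\end{proof}

\begin{corollary}
Let $G(n)$ be the largest genus of a closed acylindrical surface in the complement of a link decomposed into $n$ rational tangles. There is a constant $C$ such that, for all large $n$,
$$\frac n2-C\sqrt n\leq G(n)\leq\frac{3n-2}{4}.$$
\end{corollary}

\begin{proof}
The upper bound is Theorem \ref{main}. By Lemma \ref{count}, $L_h$ can be decomposed into $4h^2+O(h)$ rational tangles, and into any larger number by adding trivial ones. Given $n$, take $h$ as large as possible and apply Theorem \ref{examples}.
\end{proof}

The same links show that the genus can be as large as $\frac t2-O(\sqrt t)$ for diagrams with $t$ twists, and $\frac c4-O(\sqrt c)$ for diagrams with $c$ crossings.

\begin{remark}
We expect that $G(n)/n$ tends to $\frac12$, but we have not proved it. The count in Theorem \ref{main} has no room to spare at the cells with $\gamma=2$ and $\delta=0$, so a smaller coefficient would need a better estimate than (\ref{degree}) for the regions that contain them.
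\end{remark}

\end{document}
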